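\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Global Convergence of Price Adjustment to the Riley Outcome\\
in Markets with Adverse Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global stability of competitive price adjustment under adverse
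selection with a continuum of ordered types. Informed agents choose from a grid
of contracts. The price of a traded contract moves toward its break-even level,
and the terms of an untraded contract improve. This is a damped version of
Spence's informational feedback loop, with the optimistic treatment of untraded
contracts used by Azevedo and Gottlieb. From every initial price schedule, the
utility of every type is within $C(\e^{-ct}+h^{1/3})$ of its value in the Riley
outcome at time $t$, where $h$ is the mesh of the grid and the constants do not
depend on $h$. The result covers job-market signaling, Rothschild--Stiglitz
insurance with wealth effects, and quasilinear markets with productive signals.
The type density may be any smooth positive function, so the Riley outcome
attracts all trajectories even when every type prefers pooling. The bound also
holds for the discrete-time iteration with small steps. Exact convergence on a
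fixed grid is false: we construct a market with a periodic orbit. Because the
dynamics does not preserve order, a maximum principle gives only a lower bound
on wages. The upper bound rests on an entropy inequality, which shows that cream
skimming removes every profitable type from every pool.
\end{abstract}

\tableofcontents

%=====================================================================
\section{Introduction}\label{sec:intro}
%=====================================================================

In labor and insurance markets with private information, the value of a contract
to a firm depends on who accepts it, and who accepts it depends on the prices of
all contracts. \citet{spence1973} described the resulting loop. Employers post a
wage for each level of education, workers choose their education, employers
observe the productivity of those they hired, and wages are revised. He defined
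equilibria as the stationary states of this loop and found a continuum of them.
When firms compete strategically in contracts, there may instead be no pure
equilibrium \citep{rothschild1976,riley1979}.

The standard prediction is the \emph{Riley outcome}, the separating allocation in
which the worst type gets its full-information contract. Belief refinements
select it \citep{cho1987,ramey1996}, and so do notions of competitive equilibrium
that price untraded contracts optimistically \citep{dubey2002,azevedo2017}. These
arguments are static. They do not say whether prices that respond to realized
profits ever get there, and there is reason for doubt: a pool invites cream
skimming, while a separating allocation can be Pareto dominated by a pool. For
Walrasian markets with gross substitutes, global stability goes back to
\citet{arrow1959}. For markets with adverse selection and a continuum of types we
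know of no such theorem. The question also matters for computation, since
\citet{azevedo2017} find their equilibria by adjusting prices in response to
profits and losses.

This paper proves a global stability theorem for the single-crossing model. Every
trajectory approaches the Riley outcome exponentially fast, up to an error that
vanishes as the menu of contracts becomes fine.

\paragraph{A motivating example: unproductive education.}
Let productivity $\theta$ be uniform on $[0,1]$, and let a worker with education
$s$ and wage $w$ have utility $w-(2-\theta)s$. If the wage schedule is smooth and
separates types, then education $s$ is chosen by the type
$\theta=2-\partial_sw$. Moving each wage toward the productivity of those who
earn it gives
\[
\partial_tw=2-\partial_sw-w .
\]
The Riley schedule is the stationary solution $w^*(s)=2(1-\e^{-s})$ on
$[0,\log2]$. The best type gets utility $1-\log2<\frac12$ from it, so all types
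would rather pool at zero education. Nevertheless, the error $v=w-w^*$ solves
$\partial_tv+\partial_sv=-v$, which suggests that it decays.

This calculation assumes separation, which is part of what has to be proved. In a
market with the education levels $s_j=jh$, each traded level attracts an interval
of types, and its wage moves toward the midpoint of that interval. When three
adjacent levels are traded,
\begin{equation}\label{eq:central}
\dot w_j=2-\frac{w_{j+1}-w_{j-1}}{2h}-w_j .
\end{equation}
Raising $w_{j+1}$ draws the best workers away from level $j$ and lowers
$\dot w_j$. The system therefore does not preserve the order of wage schedules.
Levels can also fall out of use, and pools can be large.

\paragraph{Results.}
We study markets with a scalar type, a scalar signal and single-crossing
preferences. Either signals are socially wasteful, or utility is quasilinear. The
wage of an untraded contract moves toward an optimistic target. In quasilinear
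markets with costly signals, any constant target above the productivity of the
best type is allowed. This includes the zero-cost rule of \citet{azevedo2017}.
\begin{enumerate}
\item \emph{Convergence.} From every initial schedule, all utilities, and all
wages on the Riley range of signals, are within $C(\e^{-ct}+h^{1/3})$ of their
Riley values (Theorem~\ref{thm:main}).
\item \emph{Computation.} The same bound holds for the damped iteration in
discrete time, with or without a small mass of behavioral agents at each
contract (Theorem~\ref{thm:discrete}).
\item \emph{Cycles.} On a fixed grid the dynamics can have a periodic orbit, even
with linear costs (Proposition~\ref{prop:cycle}). By the first result, every cycle
stays within $Ch^{1/3}$ of the Riley outcome.
\end{enumerate}

\paragraph{Method: two barriers and an entropy.}
Anyone who accepts a contract prefers it to the next lower one. This bounds the
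productivity at each contract from below and yields a wage floor that rises to
the Riley schedule. There is no matching upper bound, because low types can be
subsidized by the high types with whom they pool. We therefore show first that
these subsidies die out. The Lyapunov functional adds up, over contracts and
profitable types, the extra wage that would move the type one contract higher.
Pooling changes it with a definite sign, since the better members of a pool are
on average more productive than the pool. The argument works wherever the next
contract is on the verge of being accepted, and an induction on the signal shows
that this region grows to cover all profitable types. Once no type is
profitable, a second barrier bounds utilities from above.

\paragraph{Scope.}
Types are one-dimensional and have a smooth positive density. Atoms and
multidimensional types, such as those in the calibration of \citet{azevedo2017},
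are not covered, and neither are productive signals combined with wealth effects.
Some revision of untraded contracts is necessary: if their wages are frozen, every
signaling equilibrium is a rest point. We do not claim that the exponent $1/3$ is
optimal.

\paragraph{Related work.}
The closest dynamic analyses have two types. \citet{noldeke1997} perturb Spence's
process and show that it selects a separating outcome only if that outcome is
undefeated; their process can also select pooling or cycle.
\citet{jacobsen2001} select the Riley outcome by evolutionary learning with rare
mistakes, and \citet{ania2002} obtain the Rothschild--Stiglitz contracts in the
long run when insurers imitate and experiment locally. \citet{wagner2013} studies
replicator and best-response dynamics. For finite signaling games,
\citet{sahitaj2026} prove local last-iterate convergence of first-order methods
near strict separating equilibria, and global convergence of time averages in a
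class with a unique equilibrium. \citet{fudenberg2018,fudenberg2026} study the
steady states of learning by patient agents. These processes differ from ours.
The guarantee here is global, concerns the current prices, has a rate, and holds
for a continuum of types.

Several techniques are borrowed. Shrinking shifts of the rest point are used as
barriers by \citet{bichler2026} for gradient learning in auctions, where a
comparison principle holds. Lemmas~\ref{lem:floor} and~\ref{lem:ceiling} use
barriers of this kind. The functional of Lemma~\ref{lem:cream} is a one-sided
relative entropy in the tradition of \citet{kruzkov1970} and
\citet{dafermos1979}. Pool averages play the role of the entropy-conservative
fluxes of \citet{tadmor1987}, and the exponential weight is the device of
\citet{coron2007}. All estimates are proved below.

%=====================================================================
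\section{Signaling markets}\label{sec:model}
%=====================================================================

We use the language of the labor market. In insurance, the signal is the
uninsured share of the loss, the wage is minus the premium, and productivity is
minus the expected claim.

\subsection{Preferences and productivity}

A \emph{contract} is a pair $z=(s,w)$ of a signal $s\in[0,1]$ and a wage
$w\in\R$. Type $\theta\in[0,1]$ has utility $U(z,\theta)$ and productivity
$y(s,\theta)$. Types are uniformly distributed. Any positive $C^1$ density on a
compact interval reduces to this case by passing to quantiles. The slope of an
indifference curve is $M=-U_s/U_w$.

\subsection{Assumptions}

\begin{assumption}\label{ass:main}
The primitives satisfy the following conditions.
\begin{enumerate}
\item[(A1)] $U$ is $C^2$, $U_w>0$, $M$ is bounded, and $M_\theta<0$.
\item[(A2)] $y$ is $C^2$, and $y_\theta(s,\theta)>0$ for $s<1$.
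\item[(A3)] There are $0\le\underline s<\bar s<1$ and a continuous function
$\theta^*$ that is $0$ on $[0,\underline s]$, $1$ on $[\bar s,1]$, and $C^1$ and
strictly increasing on $[\underline s,\bar s]$, such that
$w^*(s)=y(s,\theta^*(s))$ satisfies
\[
\frac{dw^*}{ds}-M(s,w^*,\theta^*)\quad
\begin{cases}
\ge0&\text{on }(0,\underline s),\\
=0&\text{on }(\underline s,\bar s),\\
\le0&\text{on }(\bar s,1).
\end{cases}
\]
\item[(A4)] At least one of the following holds.
\begin{enumerate}
\item[(D)] \emph{Dissipative signals:} $M(s,w,\theta)\ge y_s(s,\theta)$
everywhere.
\item[(Q)] \emph{Quasilinear utility:} $U(s,w,\theta)=w-k(s,\theta)$.
\end{enumerate}
\end{enumerate}
\end{assumption}

Condition (A3) says that the Riley outcome exists and fits into the range of
signals \citep{riley1979,mailath1987}. Let
$s^*:[0,1]\to[\underline s,\bar s]$ be the inverse of $\theta^*$. By (A1) and
(A3), the function $s\mapsto U(s,w^*(s),\theta)$ is weakly increasing before
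$s^*(\theta)$ and weakly decreasing after it. Type $\theta$ therefore chooses
\[
z^*(\theta)=\bigl(s^*(\theta),w^*(s^*(\theta))\bigr)
\quad\text{and gets}\quad u^*(\theta)=U(z^*(\theta),\theta).
\]
Each type is paid its productivity. Since $w^*\ge y(\cdot,0)$, type $0$ gets its
full-information optimum. We call $z^*$ the \emph{Riley outcome}.

The wage of an untraded contract moves toward a \emph{target} $\bar y(s)$.

\begin{assumption}[Optimism]\label{ass:target}
The target $\bar y$ is Lipschitz. Whenever type $\theta$ is indifferent between
$z=(s,w)$ and $z'=(s',w')$, where $s\le s'$, $s<1$, $w\ge y(s,0)$ and
$w'\le y(s',1)$,
\begin{equation}\label{eq:optimism}
\bar y(s)-w>\frac{U_w(z',\theta)}{U_w(z,\theta)}\,\bigl(y(s',1)-w'\bigr).
\end{equation}
\end{assumption}

In words, an untraded contract gains in utility faster than an equally attractive
higher contract that draws only the best type. Taking $z=z'$ gives
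$\bar y(s)>y(s,1)$ for $s<1$. Often nothing more is required.

\begin{proposition}[Admissible targets]\label{prop:targets}
Under Assumption~\ref{ass:main}, a Lipschitz target satisfies
Assumption~\ref{ass:target} in each of the following cases.
\begin{enumerate}
\item[(a)] $\bar y$ is a sufficiently large constant.
\item[(b)] \textup{(D)} holds, $M_w\ge0$, and $\bar y(s)>y(s,1)$ for $s<1$.
\item[(c)] \textup{(Q)} holds, $M>0$, and $\bar y$ is a constant that exceeds
$y(s,1)$ for $s<1$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Examples]\label{prop:examples}
Let all functions below be $C^2$.
\begin{enumerate}
\item[(a)] \emph{Job-market signaling.} Let $U=w-k(s,\theta)$ and $y=y(\theta)$,
with $k_{s\theta}<0$, $y'>0$ and $k_s>y(1)-y(0)$. Then
Assumption~\ref{ass:main} holds, and every Lipschitz target $\bar y>y(1)$ is
admissible.
\item[(b)] \emph{Rothschild--Stiglitz insurance.} Let $V'>0>V''$, let $\ell>0$ be
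the loss, and let the accident probability $p(\theta)\in(0,1)$ have $p'<0$. Put
\[
U=(1-p)V(w)+pV(w-s\ell),\qquad y=-p\,(1-s)\ell .
\]
Then Assumption~\ref{ass:main} holds. Large constant targets are admissible. The
zero-cost target $\bar y=0$ is admissible if absolute risk aversion is below
$1/(p(0)\ell)$ on $[-2\ell,0]$.
\end{enumerate}
\end{proposition}

\subsection{Adjustment dynamics}

Fix $N\ge2$ and put $h=1/N$ and $s_j=jh$ for $0\le j\le N$. A wage vector $w$
defines the contracts $z_j=(s_j,w_j)$, the utilities
$u(\theta)=\max_jU(z_j,\theta)$, and the \emph{pools}
\[
P_j=\{\theta\in[0,1]:U(z_j,\theta)=u(\theta)\}.
\]
Contract $j$ is \emph{available} if $P_j\ne\emptyset$ and \emph{traded} if its
length $|P_j|$ is positive. Let $\theta_j=\sum_{i\le j}|P_i|$ and
$\theta_{-1}=0$. By (A1), if one type weakly prefers the higher of two signals,
then all higher types strictly prefer it. Hence the pools are ordered intervals,
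and $P_j=[\theta_{j-1},\theta_j]$ for every available $j$.

The wage $w_j$ moves toward a value in
\[
\cM_j(w)=
\begin{cases}
\bigl\{|P_j|^{-1}\int_{P_j}y(s_j,\theta)\,d\theta\bigr\}
 &\text{if $j$ is traded},\\[1mm]
\bigl[\,y(s_j,\theta_j),\ \bar y(s_j)\,\bigr]
 &\text{if $j$ is available but not traded},\\[1mm]
\{\bar y(s_j)\}&\text{if $j$ is not available}.
\end{cases}
\]
The middle line is the usual convexification of a discontinuous rule. It accounts
for a contract that alternates rapidly between a few takers and none.

\begin{definition}[Solution]
A \emph{solution} is a locally absolutely continuous path
$w:[0,\infty)\to\R^{N+1}$ such that, for almost every $t$,
\begin{equation}\label{eq:PA}
\dot w_j=m_j-w_j\quad\text{with}\quad m_j\in\cM_j(w)\qquad(0\le j\le N).
\tag{PA}
\end{equation}
\end{definition}

All results hold for every solution, so uniqueness is not needed.

\subsection{Two obstructions}

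The first obstruction is the failure of order preservation seen in
\eqref{eq:central}. The second is that a higher wage can attract better workers,
which justifies a still higher wage. Together they can sustain oscillations.

\begin{proposition}[Cycles]\label{prop:cycle}
There is a market as in Proposition~\ref{prop:examples}(a), with costs linear in
the signal and a constant target, for which \eqref{eq:PA} with $N=3$ has a
nonconstant periodic solution.
\end{proposition}

The proofs for this section are in Appendix~\ref{app:model}.

%=====================================================================
\section{Global convergence}\label{sec:main}
%=====================================================================

We measure the distance of a wage vector from the Riley outcome by
\[
\cE(w)=\max_{0\le\theta\le1}|u(\theta)-u^*(\theta)|
+\max_{\underline s\le s_j\le\bar s}|w_j-w^*(s_j)|,
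\]
where an empty maximum is $0$.

\begin{theorem}[Global convergence]\label{thm:main}
Let Assumptions~\ref{ass:main} and~\ref{ass:target} hold, and let $W$ bound $|y|$
and $|\bar y|$. There are $C,c>0$, depending only on $U$, $y$, $\theta^*$,
$\bar y$ and $W$, with the following properties.
\begin{enumerate}
\item[(i)] \emph{Solutions.} For every $N$ and every $w(0)\in[-W,W]^{N+1}$ a
solution exists. Every solution from this cube stays in it.
\item[(ii)] \emph{Utilities and wages.} Every such solution satisfies
\[
\cE(w(t))\le C\bigl(\e^{-ct}+h^{1/3}\bigr)\qquad(t\ge0).
\]
\item[(iii)] \emph{Contracts.} For each $\theta\in(0,1)$, the optimal contracts
of type $\theta$ tend to $z^*(\theta)$ as $t\to\infty$ and $h\to0$, at any
relative rates and uniformly over these solutions.
\end{enumerate}
\end{theorem}

The initial schedule need not be monotone, and it may pool all types. The type
distribution affects the constants but not the limit.

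\paragraph{Proof outline.}
The proof is in Appendix~\ref{app:main}. Lemma~\ref{lem:floor} shows that
$w_j\ge w^*(s_j)-C(\e^{-t}+h)$. The main step is that the best member of every
pool eventually yields almost no profit:
\begin{equation}\label{eq:nocream}
y(s_j,\theta_j)-w_j\le C\eps^{1/3}
\qquad\text{for }h\le\eps\le\tfrac12\text{ and }t\ge C\log(1/\eps).
\end{equation}
Suppose this is known for the signals up to $a$. Lemma~\ref{lem:catch} shows that
the contracts up to $a+2\delta$ then become available, unless they already
overpay the best type. Here $\delta>0$ does not depend on $h$.
Lemma~\ref{lem:cream} applies the entropy inequality to these contracts and
extends the bound to $a+\delta$. Finitely many rounds give \eqref{eq:nocream}.
Finally, by \eqref{eq:nocream}, a pool that overpays one member by a definite
amount also overpays on average. Lemma~\ref{lem:ceiling} turns this into the upper
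bound on utilities.

%=====================================================================
\section{Adjustment in discrete time}\label{sec:discrete}
%=====================================================================

Following \citet{azevedo2017}, assign to each contract a mass $\eta\ge0$ of
behavioral agents, who take it at any wage and have productivity $\bar y(s_j)$.
With steps $\tau_n\in(0,1]$, the damped iteration is
\begin{equation}\label{eq:iteration}
w^{n+1}_j=(1-\tau_n)w^n_j+\tau_n\,m^\eta_j(w^n),
\qquad
m^\eta_j(w)=\frac{\int_{P_j}y(s_j,\theta)\,d\theta+\eta\,\bar y(s_j)}{|P_j|+\eta}.
\end{equation}
If the denominator vanishes, we set $m^\eta_j=\bar y(s_j)$. The update of a
contract uses only its own sales and their realized value. Let
$t_n=\tau_0+\dots+\tau_{n-1}$.

\begin{theorem}[The damped iteration]\label{thm:discrete}
In the setting of Theorem~\ref{thm:main} there are $C,c>0$ with the following
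property. For every $N$ there is $\bar\tau>0$ such that, if $\eta\le\bar\tau$,
$\sup_n\tau_n\le\bar\tau$, $\sum_n\tau_n=\infty$ and $w^0\in[-W,W]^{N+1}$, then
\[
\cE(w^n)\le C\bigl(\e^{-ct_n}+h^{1/3}\bigr)\qquad(n\ge0).
\]
\end{theorem}

Constant steps are allowed. By Proposition~\ref{prop:targets}(c), the theorem
applies with zero-cost behavioral consumers to every quasilinear insurance market
that satisfies Assumption~\ref{ass:main} and in which coverage is valued and
costly to provide.

\paragraph{Proof idea.}
On a bounded time interval the iterates stay close to some solution of
\eqref{eq:PA}. Theorem~\ref{thm:main} holds from every state, so the comparison
can be started afresh at any time and errors do not accumulate. The argument, in
Appendix~\ref{app:discrete}, uses compactness and gives no explicit value of
$\bar\tau$.

%=====================================================================
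\section{Conclusion}
%=====================================================================

With ordered types and a fine menu, two myopic rules lead a market to the Riley
outcome: correct the price of what sells, and improve the terms of what does not.
Cycles can persist, but their distance from that outcome vanishes with the mesh.
It remains open whether the error is of order $h$, and whether convergence
survives when untraded contracts are priced for the type most willing to take
them. With multidimensional types the pools are no longer intervals, and the
entropy inequality would need a replacement.

\begin{thebibliography}{99}
\small

\bibitem[Ania et~al.(2002)]{ania2002}
A.~B. Ania, T.~Tr\"oger, and A.~Wambach. An evolutionary analysis of insurance
markets with adverse selection. \emph{Games and Economic Behavior}, 40:153--184,
2002.

\bibitem[Arrow et~al.(1959)]{arrow1959}
K.~J. Arrow, H.~D. Block, and L.~Hurwicz. On the stability of the competitive
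equilibrium, II. \emph{Econometrica}, 27:82--109, 1959.

\bibitem[Aubin and Cellina(1984)]{aubin1984}
J.-P. Aubin and A.~Cellina. \emph{Differential Inclusions}. Springer, 1984.

\bibitem[Azevedo and Gottlieb(2017)]{azevedo2017}
E.~M. Azevedo and D.~Gottlieb. Perfect competition in markets with adverse
selection. \emph{Econometrica}, 85:67--105, 2017.

\bibitem[Bichler et~al.(2026)]{bichler2026}
M.~Bichler, P.~Hierhager, and J.-S. H\"ohener. Last-iterate convergence of
payoff-gradient learning in M\"obius pricing games. arXiv preprint, November
2026.

\bibitem[Cho and Kreps(1987)]{cho1987}
I.-K. Cho and D.~M. Kreps. Signaling games and stable equilibria.
\emph{Quarterly Journal of Economics}, 102:179--221, 1987.

\bibitem[Coron et~al.(2007)]{coron2007}
J.-M. Coron, B.~d'Andr\'ea-Novel, and G.~Bastin. A strict Lyapunov function for
boundary control of hyperbolic systems of conservation laws. \emph{IEEE
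Transactions on Automatic Control}, 52:2--11, 2007.

\bibitem[Dafermos(1979)]{dafermos1979}
C.~M. Dafermos. The second law of thermodynamics and stability. \emph{Archive for
Rational Mechanics and Analysis}, 70:167--179, 1979.

\bibitem[Dubey and Geanakoplos(2002)]{dubey2002}
P.~Dubey and J.~Geanakoplos. Competitive pooling: Rothschild--Stiglitz
reconsidered. \emph{Quarterly Journal of Economics}, 117:1529--1570, 2002.

\bibitem[Fudenberg and He(2018)]{fudenberg2018}
D.~Fudenberg and K.~He. Learning and type compatibility in signaling games.
\emph{Econometrica}, 86:1215--1255, 2018.

\bibitem[Fudenberg and He(2026)]{fudenberg2026}
D.~Fudenberg and K.~He. Off-path experimentation and equilibrium selection.
arXiv:2612.39646, 2026.

\bibitem[Jacobsen et~al.(2001)]{jacobsen2001}
H.~J. Jacobsen, M.~Jensen, and B.~Sloth. Evolutionary learning in signalling
games. \emph{Games and Economic Behavior}, 34:34--63, 2001.

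\bibitem[Kru\v{z}kov(1970)]{kruzkov1970}
S.~N. Kru\v{z}kov. First order quasilinear equations in several independent
variables. \emph{Mathematics of the USSR-Sbornik}, 10:217--243, 1970.

\bibitem[Mailath(1987)]{mailath1987}
G.~J. Mailath. Incentive compatibility in signaling games with a continuum of
types. \emph{Econometrica}, 55:1349--1365, 1987.

\bibitem[Marsden and McCracken(1976)]{marsden1976}
J.~E. Marsden and M.~McCracken. \emph{The Hopf Bifurcation and Its Applications}.
Springer, 1976.

\bibitem[N\"oldeke and Samuelson(1997)]{noldeke1997}
G.~N\"oldeke and L.~Samuelson. A dynamic model of equilibrium selection in
signaling markets. \emph{Journal of Economic Theory}, 73:118--156, 1997.

\bibitem[Ramey(1996)]{ramey1996}
G.~Ramey. D1 signaling equilibria with multiple signals and a continuum of types.
\emph{Journal of Economic Theory}, 69:508--531, 1996.

\bibitem[Riley(1979)]{riley1979}
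J.~G. Riley. Informational equilibrium. \emph{Econometrica}, 47:331--359, 1979.

\bibitem[Rothschild and Stiglitz(1976)]{rothschild1976}
M.~Rothschild and J.~Stiglitz. Equilibrium in competitive insurance markets: An
essay on the economics of imperfect information. \emph{Quarterly Journal of
Economics}, 90:629--649, 1976.

\bibitem[Sahitaj et~al.(2026)]{sahitaj2026}
R.~Sahitaj, A.~Tsikiridis, and M.~Bichler. On the convergence of first-order
methods in signaling games. arXiv:2611.10619, 2026.

\bibitem[Spence(1973)]{spence1973}
M.~Spence. Job market signaling. \emph{Quarterly Journal of Economics},
87:355--374, 1973.

\bibitem[Tadmor(1987)]{tadmor1987}
E.~Tadmor. The numerical viscosity of entropy stable schemes for systems of
conservation laws. I. \emph{Mathematics of Computation}, 49:91--103, 1987.

\bibitem[Wagner(2013)]{wagner2013}
E.~O. Wagner. The dynamics of costly signaling. \emph{Games}, 4:163--181, 2013.

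\end{thebibliography}

\appendix
%=====================================================================
\section{Proofs for Section~\ref{sec:model}}\label{app:model}
%=====================================================================

Since $M$ is bounded and $C^1$, indifference curves are graphs over all of
$[0,1]$. Differentiating $M=-U_s/U_w$ shows that, along an indifference curve of
type $\theta$,
\begin{equation}\label{eq:along}
\frac{d}{ds}U_\theta=-U_wM_\theta>0,\qquad \frac{d}{ds}\log U_w=-M_w .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:targets}]
(a) We have $|w-w'|\le\sup|M|$. With $w\ge y(s,0)$ and $w'\le y(s',1)$, this
confines $z$ and $z'$ to a compact set that does not depend on $\bar y$.

(b) The ratio in \eqref{eq:optimism} is at most $1$ by \eqref{eq:along}. Since
$M(\cdot,\cdot,\theta)\ge M(\cdot,\cdot,1)\ge y_s(\cdot,1)$, we also have
$0\le y(s',1)-w'\le y(s,1)-w<\bar y(s)-w$.

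(c) The ratio is $1$. The case $s'=s$ is the hypothesis. If $s'>s$, then $w'>w$
and $\bar y\ge y(s',1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
In both parts take $\underline s=0$, and solve
$y_\theta\,d\theta^*/ds=M(s,y,\theta^*)-y_s$ from $\theta^*(0)=0$ until
$\theta^*$ reaches $1$. Under (D), condition (A3) follows if this solution is
strictly increasing and reaches $1$ before $s=1$.

(a) Conditions (A1), (A2) and (D) are immediate. Since
$dw^*/ds=k_s>y(1)-y(0)$, the wage $w^*$ reaches $y(1)$ before $s=1$. The claim on
targets is Proposition~\ref{prop:targets}(b).

(b) Here $M=\ell\rho$, where
\[
\rho=\frac{pV'(w-s\ell)}{pV'(w-s\ell)+(1-p)V'(w)} .
\]
This is strictly increasing in $p$, equals $p$ at $s=0$, and exceeds $p$ for
$s>0$. As $y_s=p\ell$ and $y_\theta=|p'|(1-s)\ell$, we get (A1), (A2) and (D).
Moreover $d\theta^*/ds>0$ for $s>0$, and $(1-s)\,d\theta^*/ds$ is bounded away
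from zero for $s\ge\frac12$. So $\theta^*$ reaches $1$ before $s=1$.

Now let $\bar y=0$. If $s'=s<1$, then \eqref{eq:optimism} reads $y(s,1)<0$. Let
$s'>s$. On the indifference curve from $z$ to $z'$, the premium $-w$ lies in
$[0,p(0)\ell]$. With $A=-V''/V'$ we have
$M_w=-M(1-\rho)(A(w-s\ell)-A(w))$, so \eqref{eq:along} gives
\[
\frac d{ds}(-wU_w)=U_wM\Bigl[(-w)(1-\rho)\bigl(A(w-s\ell)-A(w)\bigr)-1\Bigr]<0 .
\]
Hence $-wU_w(z,\theta)>-w'U_w(z',\theta)\ge(y(s',1)-w')U_w(z',\theta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
\emph{Idea.} We vary the density at a cutoff while keeping the masses and means of
all pools fixed. The rest point stays in place, and its stability changes.

\emph{Step 1: the market.} Before passing to quantiles, let the type be
$\xi\in[0,3]$, with $U=w-3s(6-\xi)$, $y=4\xi$ and $\bar y=\frac{25}2$. Let the
signals range over $[0,1]$ and take $N=3$. The Riley equation is
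$4\,d\xi/ds=3(6-\xi)$, so $\bar s=\frac43\log2<1$. This verifies (A3) directly,
in place of the sufficient condition on $k_s$ in
Proposition~\ref{prop:examples}(a); the other conditions there hold.

Choose a smooth positive density $f$ that gives mass $\frac13$ to each of $[0,1]$,
$[1,2]$, $[2,3]$, with conditional means $\frac14$, $\frac32$, $\frac52$, and with
$f(1)=\frac23$ and $f(2)=\frac13$. Choose a smooth $\phi$ with $\phi(1)=1$,
$\phi(2)=0$, and zero mass and first moment on each of the three intervals. Both
exist, because point values can be adjusted on arbitrarily short intervals and
the moments corrected elsewhere. We use the density $f+(\alpha-\frac23)\phi$ for
$\alpha$ near $\frac23$.

\emph{Step 2: the cutoffs.} For each such $\alpha$, the vector
$w=(1,6,10,\frac{25}2)$ is a rest point. Its first three contracts attract the
three intervals. The last contract is not available, because
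$w_3-w_2<3\le6-\xi$. Near this point the cutoffs $\xi_j=6-(w_{j+1}-w_j)$,
$j=0,1$, obey the smooth planar system
\[
\dot\xi_j=6-\xi_j-(m_{j+1}-m_j).
\]
At $(\xi_0,\xi_1)=(1,2)$ the conditional means have the derivatives
$\partial_{\xi_0}m_0=9\alpha$, $\partial_{\xi_0}m_1=6\alpha$ and
$\partial_{\xi_1}m_1=\partial_{\xi_1}m_2=2$. The Jacobian is therefore
\[
\begin{pmatrix}3\alpha-1&-2\\6\alpha&-1\end{pmatrix},
\qquad\text{with trace }3\alpha-2\text{ and determinant }1+9\alpha .
\]

\emph{Step 3: the cycle.} We use Hopf's theorem \citep{marsden1976}: if, in a
smooth family of planar systems, the eigenvalues at a rest point cross the
imaginary axis away from $0$ with nonzero speed, then nonconstant periodic orbits
exist arbitrarily near the rest point, for parameters arbitrarily near the
crossing. Here the eigenvalues cross at $\pm i\sqrt7$ when $\alpha=\frac23$. Along
such an orbit, $\dot w_0=m_0(\xi_0(t))-w_0$ has a periodic solution near $1$. Put
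$w_{j+1}=w_j+6-\xi_j$ for $j=0,1$ and $w_3=\frac{25}2$. This is a periodic
solution of \eqref{eq:PA}.
\end{proof}

%=====================================================================
\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
%=====================================================================

Fix a solution with $w(0)\in[-W,W]^{N+1}$. Since $|m_j|\le W$, it stays in the
cube and is Lipschitz. All contracts below lie in a fixed compact set. The letters
$C$ and $c$, and the constants in $O(\cdot)$, denote positive numbers that may
change between lines. They do not depend on $h$, $t$, the solution, or the
parameter $\eps$ introduced below. Write $w^*_j=w^*(s_j)$. We use four facts.
\begin{itemize}
\item[(F1)] Always $m_j\ge y(s_j,\theta_{j-1})$. If $j$ is traded, then
$m_j\le y(s_j,\theta_j)$.
\item[(F2)] Let $I_j(v,\theta)$ be the wage at $s_{j+1}$ that leaves type $\theta$
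indifferent to $(s_j,v)$. It solves $dw/ds=M$ over an interval of length $h$.
Hence, with $L$ a bound for $|M_w|$,
\[
\e^{-Lh}\le\partial_vI_j\le\e^{Lh},\qquad -Ch\le\partial_\theta I_j\le-ch .
\]
\item[(F3)] We have $U(s,w^*(s),\theta)\le u^*(\theta)$ for all $s$ and $\theta$.
Since $z^*$ is continuous, the envelope theorem gives
$du^*/d\theta=U_\theta(z^*(\theta),\theta)$.
\item[(F4)] Two Lipschitz functions of time have equal derivatives almost
everywhere on the set where they agree.
\end{itemize}

\begin{lemma}[Wage floor]\label{lem:floor}
For all $j$ and $t$, $w_j(t)\ge w^*_j-C(\e^{-t}+h)$.
\end{lemma}

\begin{proof}
\emph{Idea.} Where the wage is furthest below the Riley schedule, only good types
accept it.

Let $G=\max_j\e^{-Ls_j}(w^*_j-w_j)$. Suppose that $G>0$, and let $j$ attain the
maximum. We claim that $m_j\ge w_j^*-Ch$. For $j=0$ this is (F1). If $j$ is not
available, then $m_j=\bar y(s_j)\ge w_j^*$.

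Otherwise let $j\ge1$ and $\theta=\theta_{j-1}\in P_j$. By (F2),
\[
w^*_j-G\e^{Ls_j}=w_j\ge I_{j-1}(w_{j-1},\theta)
\ge I_{j-1}(w^*_{j-1},\theta)-\e^{Lh}G\e^{Ls_{j-1}} .
\]
So $\theta$ weakly prefers $(s_j,w^*_j)$ to $(s_{j-1},w^*_{j-1})$. If we had
$\theta<\theta^*(s_{j-1})$, then $U(s,w^*(s),\theta)$ would be strictly decreasing
on $[s_{j-1},1]$ by (A1) and (A3). Hence $\theta\ge\theta^*(s_{j-1})$, and (F1)
gives the claim.

By (F4), $\dot G\le-G+Ch$ almost everywhere on $\{G>0\}$. The lemma follows.
\end{proof}

\paragraph{Thresholds.}
From now on $h\le\eps\le\eps_0$, where $\eps_0$ is a small constant, and
$t\ge\log(1/\eps)$. By Lemma~\ref{lem:floor} there is a constant $K$ with
$w_j+K\eps\ge w^*_j$ for all $j$. If both cases of (A4) hold, we use (Q). Define
\[
\Theta_j=
\begin{cases}
\theta^*(s_j)&\text{in case (Q)},\\
\max\{\theta\in[0,1]:y(s_j,\theta)\le w_j+K\eps\}&\text{in case (D)},
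\end{cases}
\]
and put
\[
\psi_j=(\theta_j-\Theta_j)_+,\qquad b_j=y(s_j,\Theta_j)-w_j .
\]
In both cases $b_j\le K\eps$, and $\Theta_j=1$ for $s_j\ge\bar s$. In case (D),
$b_j=K\eps$ whenever $\Theta_j<1$. In particular,
\begin{equation}\label{eq:profit}
y(s_j,\theta_j)-w_j\le K\eps+C\psi_j,\qquad
\psi_j=0\ \text{ for }s_j\ge\bar s .
\end{equation}

Let $s^\dagger=(1+\bar s)/2$, so that $y_\theta\ge c$ for $s\le s^\dagger$. By
compactness there is $\gamma>0$ such that the left side of \eqref{eq:optimism}
exceeds the right side by at least $\gamma$ whenever $s\le s^\dagger$, even if the
condition $w\ge y(s,0)$ is relaxed to $w\ge y(s,0)-\gamma$. In particular
$\bar y(s)\ge y(s,1)+\gamma$ for $s\le s^\dagger$. We call contract $j$
\emph{saturated} if $w_j\ge\bar y(s_j)-\gamma/2$.

Let $\hat w_j$ be the lowest wage at $s_j$ that would give some type $\theta$ its
current utility $u(\theta)$. Then $\hat w_j\ge w_j$, with equality exactly when
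$j$ is available. As a minimum over indifference curves, $\hat w_j$ is Lipschitz
in time, and $|\hat w_{j+1}-\hat w_j|\le Ch$.

\begin{lemma}[Untraded contracts catch up]\label{lem:catch}
There are constants $\pi_0>0$ and $\delta\in(0,s^\dagger-\bar s]$, with
$\bar s/\delta$ an integer, such that the following holds for small $\eps_0$. Let
$-\delta\le a\le\bar s-\delta$ and $T\ge\log(1/\eps)$. Suppose that
$\psi_j(t)\le\pi_0$ whenever $s_j\le a$ and $t\ge T$. Then for $t\ge T+C$, every
contract with $s_j\le a+2\delta$ is available or saturated. In case
\textup{(Q)} it is available.
\end{lemma}

\begin{proof}
\emph{Idea.} The wage $\hat w_j$ is set by the nearest traded contracts on either
side. Optimism controls the one above. The one below is either close to $j$ or
makes almost no profit.

The constants $C$ in this proof do not depend on $\delta$ or $\pi_0$. Fix $j$ with
$s_j\le a+2\delta$.

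\emph{Step 1: the speed of $\hat w_j$.} Consider a time at which $j$ is not
available, and put $\theta=\theta_j$. Let $i<j$ and $l>j$ be the nearest traded
contracts. At least one of them exists, and $\theta$ belongs to their pools. Let
$\hat z$ be the contract at $s_j$ that gives $\theta$ the utility $u(\theta)$. All
lower types strictly prefer $z_i$ to $\hat z$, and all higher types strictly
prefer $z_l$. Hence $\hat z=(s_j,\hat w_j)$. We claim that, at almost every such
time,
\begin{equation}\label{eq:pull}
\frac{d\hat w_j}{dt}\le\max_{n\in\{i,l\}}
\frac{U_w(z_n,\theta)}{U_w(\hat z,\theta)}\,\dot w_n ,
\end{equation}
where a missing index is omitted.

Restrict attention to the times with given $i$ and $l$. If both exist, the implicit
function theorem makes $\theta$ and $\hat w_j$ locally $C^1$ functions of
$(w_i,w_l)$ at these times. By (F4) we may differentiate the two indifference
conditions. This shows that $U_w\dot w+U_\theta\dot\theta$ takes the same value at
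$z_i$, $\hat z$ and $z_l$. By \eqref{eq:along}, $U_\theta$ is monotone along the
curve, so the value of $U_w\dot w$ at $\hat z$ lies between its values at $z_i$
and $z_l$. If only one index exists, then $\theta$ is constant, equal to $0$ or
$1$, and \eqref{eq:pull} is an equality.

\emph{Step 2: the gap closes.} Suppose in addition that $j$ is not saturated, so
that $\dot w_j=\bar y(s_j)-w_j>\gamma/2$. We bound the terms of \eqref{eq:pull}
with (F1).
\begin{itemize}
\item If $w_l\ge y(s_l,1)$, the term of $l$ is at most $0$.
\item If $w_l<y(s_l,1)$, it is at most
$\bar y(s_j)-\hat w_j-\gamma\le\dot w_j-\gamma$ by the choice of $\gamma$. This
uses $\hat w_j\ge y(s_j,0)-K\eps$ and $K\eps_0\le\gamma$.
\item If $s_i\le a$, the term of $i$ is at most $C(\eps+\pi_0)$ by
\eqref{eq:profit}.
\item If $s_i>a$, then $s_j-s_i\le2\delta$, and the term of $i$ is at most
$y(s_j,1)-\hat w_j+C\delta\le\dot w_j-\gamma+C\delta$.
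\end{itemize}
For small $\delta$, $\pi_0$ and $\eps_0$, each bound is at most
$\dot w_j-\gamma/4$. Hence the bounded function
\[
\min\{\hat w_j-w_j,\ \bar y(s_j)-\gamma/2-w_j\}
\]
decreases at rate at least $\gamma/4$ while it is positive. It is therefore
nonpositive for all $t\ge T+C$, which is the first claim.

\emph{Step 3: no saturation in case \textup{(Q)}.} Take
$\pi_0<1-\theta^*(\bar s-\delta)$. Then $\theta_n<1$ whenever $s_n\le a$. So the
highest traded contract, whose pool contains type $1$, has a signal above $a$. Put
$S(s)=y(s,1)-k(s,1)$. By (F1) and (F4), for almost every $t\ge T$,
\[
\frac d{dt}u(1)\le\max_{s'\in[0,1],\ s'\ge a}S(s')-u(1).
\]
Since $w_j\le k(s_j,1)+u(1)$ and $s_j\le a+2\delta$, it follows that
\[
w_j\le v+C\delta+C\e^{-(t-T)},\qquad v=k(s_j,1)+\max_{s'\ge s_j}S(s').
\]
Type $1$ is indifferent between $(s_j,v)$ and $(s',y(s',1))$ for a maximizer $s'$,
and $v\ge y(s_j,1)$. By the choice of $\gamma$, $v\le\bar y(s_j)-\gamma$. So for
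small $\delta$, contract $j$ is not saturated at any time $t\ge T+C$.
\end{proof}

From here on $\delta$ and $\pi_0$ are fixed.

\begin{lemma}[Cream skimming]\label{lem:cream}
Let $-\delta\le a\le\bar s-\delta$ and $T\ge\log(1/\eps)$. Suppose that for all
$t\ge T$, every contract with $s_j\le a+2\delta$ is available or, in case
\textup{(D)}, saturated. If $\eps_0$ is small, then
\[
\psi_j(t)\le C\eps^{1/3}\qquad\text{whenever }s_j\le a+\delta
\text{ and }t\ge T+\log(1/\eps).
\]
\end{lemma}

\begin{proof}
Let $J$ be the largest index with $s_J\le a+2\delta$. Define
\begin{gather*}
r_j(\theta)=I_j(w_j,\theta)-w_{j+1},\qquad
E_j=\int_{\Theta_j}^1r_j(\theta)_+\,d\theta\qquad(j<J),\\
\Phi_j=\int_0^{\theta_{j-1}}\one\{\theta>\Theta_j\}
\bigl(m_j-y(s_j,\theta)\bigr)\,d\theta\qquad(j\le J).
\end{gather*}
Then $\Phi_0=0$, and $\Phi_j\ge0$ by (F1).

\emph{Idea.} The quantity $r_j(\theta)$ is the extra wage that type $\theta$ needs
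in order to move from $j$ to $j+1$. We treat $E_j$ as an entropy and $\Phi_j$ as
its flux toward higher signals. Steps 1--4 show that, for a constant $\Lambda$,
every $j<J$ and almost every $t\ge T$,
\begin{equation}\label{eq:cell}
\dot E_j+E_j\le(1+\Lambda h)\Phi_j-(1-\Lambda h)\Phi_{j+1}
+Ch\bigl(\eps+|P_j|\bigr).
\end{equation}
The fluxes then cancel in a weighted sum.

\emph{Step 1: reduction to available contracts.} We have
$|\Theta_{j+1}-\Theta_j|\le Ch$ for $j<J$. In case (Q), $\theta^*$ is Lipschitz. In
case (D), $\Theta_j$ is a Lipschitz function of $(s_j,w_j)$. It does not change if
$w_j$ is replaced by $\hat w_j$, since these wages are equal or both exceed
$y(s_j,1)$.

At times when $\Theta_j=\Theta_{j+1}=1$, we have $E_j=\psi_j=\Phi_{j+1}=0$, and
\eqref{eq:cell} holds by (F4). At all other times, $j$ and $j+1$ are both
available. In case (Q) this is the hypothesis. In case (D), one of the two
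contracts has $\hat w_n<y(s_n,1)$. So both have $\hat w_n\le y(s_n,1)+Ch$, and
neither is saturated if $\eps_0$ is small.

We consider such a time from now on. Then $|w_{j+1}-w_j|\le Ch$ and
$r_j(\theta_j)=0$. Write $\psi=\psi_j$ and $\chi=(\theta_j-\Theta_{j+1})_+$, so
that $|\chi-\psi|\le Ch$. By (F2),
\begin{equation}\label{eq:size}
r_j(\Theta_j)_+\le Ch\psi,\qquad ch\psi^2\le E_j\le Ch\psi^2 .
\end{equation}

\emph{Step 2: the thresholds almost increase.} We claim that
\begin{equation}\label{eq:almost}
\chi-\psi\le Ch(\psi+h).
\end{equation}
In case (Q) the left side is nonpositive. In case (D) we may assume $\chi>\psi$.
Then $\Theta_{j+1}<\min\{\Theta_j,\theta_j\}$, so $b_{j+1}=K\eps\ge b_j$. Hence
\begin{align*}
c(\chi-\psi)&\le y(s_j,\Theta_j)-y(s_j,\Theta_{j+1})\\
&\le w_j-w_{j+1}+y(s_{j+1},\Theta_{j+1})-y(s_j,\Theta_{j+1})\\
&\le r_j(\Theta_{j+1})\le Ch\chi .
\end{align*}
The third inequality is $y_s\le M$, integrated along the indifference curve of
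type $\Theta_{j+1}$ through $z_j$. This proves \eqref{eq:almost}.

\emph{Step 3: the flux inequality.} Put
\[
x_n=m_n-y(s_n,\Theta_n),\qquad
Q(s,\Theta)=\int_0^{\theta_j}\bigl(y(s,\theta)-y(s,\Theta)\bigr)_+\,d\theta .
\]
If $j$ is traded, the members of its pool above $\Theta_j$ have average
productivity at least $m_j$. If it is not traded, then $\theta_j=\theta_{j-1}$. In
both cases
\begin{equation}\label{eq:pool}
\psi x_j-Q(s_j,\Theta_j)
=\int_0^{\theta_j}\one\{\theta>\Theta_j\}\bigl(m_j-y(s_j,\theta)\bigr)\,d\theta
\le\Phi_j .
\end{equation}
By definition, $\Phi_{j+1}=\chi x_{j+1}-Q(s_{j+1},\Theta_{j+1})$. Split
$x_{j+1}=g+\sigma$, where
\[
g=y(s_{j+1},\theta_j)-y(s_{j+1},\Theta_{j+1}),\qquad
\sigma=m_{j+1}-y(s_{j+1},\theta_j)\in[0,C].
\]
Then
\begin{equation}\label{eq:split}
\begin{aligned}
\psi(x_j-x_{j+1})\le{}&\Phi_j-\Phi_{j+1}+(\chi-\psi)\sigma\\
&+\bigl[Q(s_j,\Theta_j)-Q(s_{j+1},\Theta_{j+1})\bigr]+(\chi-\psi)g .
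\end{aligned}
\end{equation}

The two terms of the second line cancel to first order. Put
$Z=\psi\,y_\theta(s_j,\Theta_j)(\Theta_{j+1}-\Theta_j)$. We have
$Q_s=O\bigl((\theta_j-\Theta)_+^2\bigr)$ and
$Q_\Theta=-(\theta_j-\Theta)_+\,y_\theta(s,\Theta)$, so the bracket equals
$Z+O(h\psi^2+h^2)$. If $\theta_j\ge\max\{\Theta_j,\Theta_{j+1}\}$, then
$\chi-\psi=\Theta_j-\Theta_{j+1}$ and
$g=\psi\,y_\theta(s_j,\Theta_j)+O(\psi^2+h)$, so
$(\chi-\psi)g=-Z+O(h\psi^2+h^2)$. If $\theta_j$ lies between the two thresholds,
then $Z$ and $(\chi-\psi)g$ are both $O(h^2)$. If it lies below both, they vanish.
Thus the second line of \eqref{eq:split} is $O(h\psi^2+h^2)$.

By \eqref{eq:almost}, $(\chi-\psi)\sigma\le Ch(\sigma\psi+h)$. Since
$y_\theta\ge c$, we also have $\Phi_{j+1}\ge\sigma\chi+c\chi^2$, and therefore
\begin{equation}\label{eq:coercive}
\sigma\psi+\psi^2\le C(\Phi_{j+1}+h).
\end{equation}
Inserting these bounds in \eqref{eq:split} gives
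\begin{equation}\label{eq:flux}
\psi(x_j-x_{j+1})\le\Phi_j-\Phi_{j+1}+Ch(\Phi_{j+1}+h).
\end{equation}

\emph{Step 4: the derivative of $E_j$.} Since $r_j$ has at most one zero, $E_j$ is
a $C^1$ function of $(w_j,w_{j+1},\Theta_j)$. Using $\dot w_n=x_n+b_n$,
\begin{equation}\label{eq:derivative}
\begin{aligned}
\dot E_j&=\int_{\Theta_j}^{\Theta_j+\psi}
\bigl(\partial_vI_j\,\dot w_j-\dot w_{j+1}\bigr)\,d\theta
-r_j(\Theta_j)_+\,\dot\Theta_j\\
&=\psi(x_j-x_{j+1})+\psi(b_j-b_{j+1})+R,
\end{aligned}
\end{equation}
which defines the remainder $R$. The last two terms vanish if $\psi=0$, so let
$\psi>0$.

First, $\psi(b_j-b_{j+1})\le Ch^2$. If $\Theta_{j+1}=1$, both factors are $O(h)$.
Let $\Theta_{j+1}<1$. In case (D), $b_j=b_{j+1}=K\eps$. In case (Q) we have
$s_{j+1}<\bar s$, so (A3) gives
$w^*_{j+1}-w^*_j\ge k(s_{j+1},\Theta_j)-k(s_j,\Theta_j)-Ch^2$. Hence
$b_j-b_{j+1}\le-r_j(\Theta_j)+Ch^2\le Ch^2$.

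Second, $R=0$ in case (Q), where $\partial_vI_j=1$ and $\Theta_j$ is constant. In
case (D), $|\dot\Theta_j|\le C|\dot w_j|$. So (F2) and \eqref{eq:size} give
\[
|R|\le Ch\psi|\dot w_j|\le Ch\bigl(\psi|x_j|+\eps\bigr).
\]
By \eqref{eq:pool}, $\psi x_j\le\Phi_j+C\psi^2$. By (F1) and $\Theta_j<\theta_j$,
$x_j\ge-C|P_j|$. Thus $|R|\le Ch(\Phi_j+\psi^2+|P_j|+\eps)$.

Now insert these two bounds and \eqref{eq:flux} in \eqref{eq:derivative}, add
$E_j\le Ch\psi^2$, and bound $\psi^2$ by \eqref{eq:coercive}. Since $h\le\eps$,
this gives \eqref{eq:cell}.

\emph{Step 5: summation.} Let $\Lambda\eps_0\le\frac12$, and put
\[
\omega_j=\Bigl(\frac{1-\Lambda h}{1+\Lambda h}\Bigr)^j\in[c,1],\qquad
E=\sum_{j<J}\omega_jE_j .
\]
The weighted flux terms of \eqref{eq:cell} add up to
$(1+\Lambda h)(\Phi_0-\omega_J\Phi_J)\le0$. As $Jh\le1$ and $\sum_j|P_j|=1$, we
obtain $\dot E+E\le C\eps$. Also $E(T)\le C$ by \eqref{eq:size}. Therefore
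\[
h\sum_{j<J}\psi_j^2\le CE\le C\eps\qquad\text{for }t\ge T+\log(1/\eps).
\]

\emph{Step 6: the uniform bound.} Let $s_j\le a+\delta$, and let
$\eps_0\le\delta/4$. The cutoffs $\theta_i$ increase with $i$, so
$\psi_i\ge\psi_j-C(s_i-s_j)$ for $j\le i<J$. Hence $\psi_i\ge\psi_j/2$ for at least
$c\psi_j/h$ indices $i<J$. Step 5 gives $\psi_j^3\le C\eps$.
\end{proof}

\begin{lemma}[Utility ceiling]\label{lem:ceiling}
Let $\pi\ge0$, and suppose that $y(s_j,\theta_j)\le w_j+\pi$ for all $j$ and all
$t\ge T$. Then $u(\theta)\le u^*(\theta)+C(\pi+\e^{-c(t-T)})$ for all $\theta$ and
all $t\ge T$.
\end{lemma}

\begin{proof}
\emph{Idea.} The type that is furthest above its Riley utility is overpaid. No
other member of its pool can make up the loss, so its wage falls.

Let $H(t)=\max_\theta\e^{-\lambda\theta}(u(\theta)-u^*(\theta))$, where $\lambda$
is a large constant. This function is Lipschitz. Consider a time $t>T$ at which
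$H>0$ and both $H$ and $w$ are differentiable. Choose a maximizer $\theta$ and a
traded contract $j$ with $\theta\in P_j$, and put $v=u(\theta)-u^*(\theta)>0$. The
function $\e^{-\lambda\theta}(U(z_j,\theta)-u^*(\theta))$ of time touches $H$ from
below at $t$. So $\dot H=\e^{-\lambda\theta}U_w(z_j,\theta)\dot w_j$. By (F3),
$w_j-w^*_j\ge cv$.

\emph{Step 1: $\theta\le\theta^*(s_j)$.} Otherwise $\theta>0$ and
$s_j<s^*(\theta)$. Comparing $\theta$ with lower types and using (F3) gives
\[
\lambda v\le U_\theta(z_j,\theta)-U_\theta(z^*(\theta),\theta).
\]
Let $\tilde z$ be the contract at $s_j$ with $U(\tilde z,\theta)=u^*(\theta)$. Then
$|z_j-\tilde z|\le Cv$, and $U_\theta(\tilde z,\theta)\le
U_\theta(z^*(\theta),\theta)$ by \eqref{eq:along}. So $\lambda v\le Cv$, with $C$
independent of $\lambda$. This is false for large $\lambda$.

\emph{Step 2: the wage falls.} If $s_j\ge\bar s$, then
$m_j\le y(s_j,1)=w_j^*$. If $s_j<\bar s$, then $c\le y_\theta(s_j,\cdot)\le C$. So
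there is a constant $\kappa\in(0,1)$ such that the pool average satisfies
\[
m_j\le(1-\kappa)\,y(s_j,\theta_j)+\kappa\,y(s_j,\theta_{j-1})
\le(1-\kappa)(w_j+\pi)+\kappa w^*_j ,
\]
where the last inequality uses $\theta_{j-1}\le\theta\le\theta^*(s_j)$. In both
cases $\dot w_j\le\pi-cv$. Hence $\dot H\le C\pi-cH$ almost everywhere on
$\{H>0\}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{(i)} Invariance of the cube was noted above. Existence follows from
Lemma~\ref{lem:euler}, whose proof does not use this appendix.

\emph{(ii)} Let $h\le\eps\le\eps_0$, with $\eps_0$ so small that the bound of
Lemma~\ref{lem:cream} is at most $\pi_0$. For $a=-\delta$ the hypothesis of
Lemma~\ref{lem:catch} is empty. Apply Lemmas~\ref{lem:catch} and~\ref{lem:cream} in
turn for $a=-\delta,0,\delta,\dots,\bar s-\delta$. The number of rounds is a
constant, and each takes time at most $C+\log(1/\eps)$. With \eqref{eq:profit}
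this proves \eqref{eq:nocream}.

By Lemma~\ref{lem:ceiling} there is a constant $C_1$ such that
$u\le u^*+C\eps^{1/3}$ for $t\ge C_1\log(1/\eps)$. Each type can choose a grid
signal next to $s^*(\theta)$, so Lemma~\ref{lem:floor} gives $u\ge u^*-C\eps$. If
$\underline s\le s_j\le\bar s$ and $\theta=\theta^*(s_j)$, then
\[
U(s_j,w_j,\theta)\le u(\theta)\le U(s_j,w^*_j,\theta)+C\eps^{1/3}.
\]
Hence $-K\eps\le w_j-w^*_j\le C\eps^{1/3}$. We have shown that
$\cE(w(t))\le C\eps^{1/3}$ for $t\ge C_1\log(1/\eps)$.

Given $t$, take $\eps=\max\{h,\e^{-t/C_1}\}$. If $\eps\le\eps_0$, this proves (ii).
If $\eps>\eps_0$, then (ii) holds because $\cE$ is bounded on the cube.

\emph{(iii)} Let $z$ be a limit point of optimal contracts of type $\theta$ as
$t\to\infty$ and $h\to0$. By (ii), $U(z,\cdot)\le u^*$ with equality at $\theta$.
Since $\theta$ is interior, (F3) gives
$U_\theta(z,\theta)=U_\theta(z^*(\theta),\theta)$. Both contracts lie on one
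indifference curve of $\theta$, so $z=z^*(\theta)$ by \eqref{eq:along}.
\end{proof}

%=====================================================================
\section{Proofs for Section~\ref{sec:discrete}}\label{app:discrete}
%=====================================================================

Fix $N$. The iterates of \eqref{eq:iteration} stay in $[-W,W]^{N+1}$. Their
\emph{polygon} is the piecewise linear path that passes through $w^n$ at time
$t_n$. The next lemma is the standard convergence argument for Euler polygons
\citep{aubin1984}.

\begin{lemma}[Limits of polygons]\label{lem:euler}
Take a sequence of polygons with $\sum_n\tau_n=\infty$, each shifted to start at an
arbitrary time, along which $\sup_n\tau_n\to0$ and $\eta\to0$. Then a subsequence
converges locally uniformly to a solution of \eqref{eq:PA}.
\end{lemma}

\begin{proof}
\emph{Step 1: the right-hand side.} If $w'\to w$ and $\eta\to0$, then the distance
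from $m^\eta_j(w')$ to $\cM_j(w)$ tends to zero. There are three cases.
\begin{itemize}
\item If $j$ is traded at $w$, the interior types of $P_j(w)$ strictly prefer it,
and the types outside $P_j(w)$ strictly prefer another contract. So the indicator
of $P_j(w')$ converges almost everywhere to that of $P_j(w)$.
\item If $P_j(w)=\{\theta\}$, then $P_j(w')$ lies in a shrinking neighborhood of
$\theta$. So $m^\eta_j(w')$ is a convex combination of $\bar y(s_j)$ and a number
close to $y(s_j,\theta)$.
\item If $P_j(w)$ is empty, then so is $P_j(w')$ for $w'$ near $w$.
\end{itemize}

\emph{Step 2: the limit.} The polygons are bounded and $2W$-Lipschitz in each
coordinate. By the Arzel\`a--Ascoli theorem a subsequence converges locally
uniformly to a Lipschitz path $w$. Let $w$ be differentiable at $t$, and let
$\zeta>0$. By Step 1 there is a short interval after $t$ on which all late polygons
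have their $j$th velocity within $\zeta$ of $\cM_j(w(t))-w_j(t)$. This set is a
closed interval, so the same holds for their difference quotients, and then for
$\dot w_j(t)$. Let $\zeta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Take $c$ from Theorem~\ref{thm:main}, and put $T=c^{-1}\log(1/h)$. There is
$\bar\tau>0$ such that, when the steps and $\eta$ are at most $\bar\tau$, every
piece of a polygon of duration $T$ stays within $h$ of a solution that starts in
the cube. Otherwise a sequence of exceptions would contradict
Lemma~\ref{lem:euler}.

The function $\cE$ is Lipschitz in the maximum norm, uniformly in $N$. If
$t_n\le T$, apply Theorem~\ref{thm:main}(ii) to a solution near the piece $[0,T]$.
If $t_n>T$, apply it to a solution near the piece $[t_n-T,t_n]$, which gives
$\cE(w^n)\le C(\e^{-cT}+h^{1/3}+h)\le Ch^{1/3}$.
\end{proof}

\end{document}
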